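\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\formint}{\int^{\mathrm{f}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Green functions of centered random walks killed outside\\ the quarter plane: all orders and exponential accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study aperiodic centered random walks on $\Z^2$, with possibly unbounded jumps, killed on leaving the quarter plane. When all moments are finite, we expand the Green functions to every order, uniformly in the direction, and we determine exactly when logarithms occur. Under an exponential moment, we express the Green functions as a geometrically convergent series of discrete harmonic functions, with an exponentially small error. This holds uniformly in the starting point, in the range where the corresponding Brownian series converges geometrically.
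\end{abstract}

\noindent\textit{Keywords: killed random walks, Green functions, asymptotic expansions, Wiener--Hopf factorization, group of the walk.}

\smallskip
\noindent\textit{AMS Subject Classification: primary 60G50, 31C35; secondary 30E15, 41A60.}

\section{Introduction and main results}

The behavior at infinity of the Green functions governs the potential theory of a transient Markov chain. The leading term determines the Martin compactification. The later terms give the speed of convergence of the Martin kernels, and they involve harmonic functions that change sign.

For \emph{homogeneous} centered walks on $\Z^2$, all these terms are known: Fukai and Uchiyama \cite{FU} expand the potential kernel to every order when all moments are finite, see also \cite{KS}. This carries over to the few killed walks that obey a reflection principle.

For centered walks \emph{killed outside a cone}, attention has gone to the first term. After the work of Biane \cite{Bi} on the dual of SU($d$), Raschel \cite{R} considers the class $\mathscr P_{\alpha,\beta}$ of quadrant walks with jumps to the eight nearest neighbors for which $x_1x_2(x_1+\alpha x_2+\beta)$ is harmonic. He proves that, in every direction,
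\begin{equation}\label{old}
G(x,y)\sim C\,x_1x_2(x_1+\alpha x_2+\beta)\,
\frac{y_1y_2(y_1+\alpha y_2)}{(y_1^2+\alpha y_1y_2+\alpha^2y_2^2)^3}.
\end{equation}
His paper ends by naming the obstacle to a general treatment, which is to expand the boundary generating functions at the double point of the kernel when no orbit sum is available. Building on \cite{DW}, Duraj, Raschel, Tarrago and Wachtel \cite{DRTW} later found the first term for general centered walks in convex cones, by probabilistic methods.

Complete expansions have been obtained for a different quantity, the $n$-step transition probability between two fixed points, for orbit-summable quadrant models \cite{Ne} and for two models solved by theta functions \cite{ENR}. We know of no complete spatial expansion of the Green functions of general quadrant walks, even for small jumps. In this paper we give one, and we then go beyond all orders.

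\medskip

Let $\N=\{1,2,\dots\}$, let $(S_n)$ be a random walk on $\Z^2$ with increment $X=(X_1,X_2)$, and let $\tau$ be its exit time from $\N^2$. For $x\in\N^2$ put
\[
G(x,y)=\sum_{n\ge0}\PP_x[S_n=y,\ \tau>n].
\]
A function $V$ on $\N^2$ is \emph{harmonic} if $V(x)=\E_x[V(S_1);\tau>1]$. We work with the classes
\begin{align*}
\mathscr W&=\{\text{centered walks whose jumps generate the group $\Z^2$ and have all moments}\},\\
\mathscr W_{\exp}&=\{\text{walks of $\mathscr W$ such that $\E e^{c|X|}<\infty$ for some $c>0$}\}.
\end{align*}
The only non-degenerate centered walks with small jumps that are left out are the purely diagonal ones, for which $G(x,\cdot)$ vanishes on half of the lattice.

Write $\sigma_k^2=\E X_k^2$, define $\theta\in(0,\pi)$ by $\E X_1X_2=-\sigma_1\sigma_2\cos\theta$, and set, with $\imath^2=-1$,
\[
p=\frac\pi\theta,\qquad \lambda=\frac{\sigma_1}{\sigma_2},\qquad
Z(y)=\frac{y_1}{\sigma_1}+e^{\imath\theta}\frac{y_2}{\sigma_2}=re^{\imath\omega},\quad \omega\in[0,\theta].
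\]
The letters $r$ and $\omega$ always refer to the end point $y$. For $|Z(x)|<r$, the killed Brownian motion with the same covariance has Green function
\begin{equation}\label{BM}
C_0\sum_{n\ge1}\Im\big(Z(x)^{np}\big)\frac{\sin(np\omega)}{n\,r^{np}},
\qquad C_0=\frac{2}{\pi\sigma_1\sigma_2\sin\theta}.
\end{equation}

\begin{thm}\label{T1}
Let the walk belong to $\mathscr W$. There are harmonic functions $V_n$, $n\ge1$, with
\begin{equation}\label{Vn}
V_n(x)=\Im\big(Z(x)^{np}\big)+o(|x|^{np})\qquad(|x|\to\infty),
\end{equation}
and formal series
\begin{equation}\label{Wn}
W_n(y)=\sum_{k\ge0}\sum_{l=0}^{k}\left[\frac{(\log r)^l}{r^{np+k}}F_{n,k,l}(\omega)
+\frac{(\log y_1)^l}{y_1^{np+k+1}}\Lambda_{n,k,l}(y_2)
+\frac{(\log y_2)^l}{y_2^{np+k+1}}\widetilde\Lambda_{n,k,l}(y_1)\right],
\end{equation}
such that for every $x\in\N^2$
\begin{equation}\label{main}
G(x,y)\sim\sum_{n\ge1}V_n(x)W_n(y).
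\end{equation}
That is, for every $N$, keeping the terms with $np+k\le N$ leaves an error $o(r^{-N})$, uniformly as $y\to\infty$ in $\N^2$. The functions $F_{n,k,l}$ are real analytic on $[0,\theta]$, and $F_{n,0,0}(\omega)=C_0\sin(np\omega)/n$. The boundary layers $\Lambda_{n,k,l}$ and $\widetilde\Lambda_{n,k,l}$ decrease faster than any power.
\end{thm}

The series $W_n$ are given by the formal Laplace integrals \eqref{L} and \eqref{defW}. Under an exponential moment, they can be replaced by true integrals $W_n^*$ over segments of a small length $\epsilon$, see \eqref{defWstar}. We then obtain a discrete counterpart of \eqref{BM}.

\begin{thm}\label{T2}
Let the walk belong to $\mathscr W_{\exp}$. There are harmonic functions $V_n^*\in V_n+\operatorname{span}(V_1,\dots,V_{n-1})$ with the following property. For every $\eta\in(0,1)$ and every small enough $\epsilon>0$, there are $C,c>0$ such that
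\[
|V_n^*(x)W_n^*(y)|\le Ce^{-cn}
\qquad\text{and}\qquad
\Big|G(x,y)-\sum_{n\ge1}V_n^*(x)W_n^*(y)\Big|\le Ce^{-c|y|}
\]
for all $x,y\in\N^2$ with $|Z(x)|\le(1-\eta)|Z(y)|$.
\end{thm}

Applied to the reversed walk, the theorem also covers the range $|Z(y)|\le(1-\eta)|Z(x)|$.

The logarithms in \eqref{main} are controlled by an operator on formal power series,
\[
(TD)(s)=R(s)D(\delta(s)),\qquad \delta(s)=e^{2\imath\theta}s+O(s^2),\qquad R(0)=1,
\]
defined in \eqref{defT}. The map $\delta$ is a local substitute for the group of the walk, and $R$ comes from the Wiener--Hopf factors along the two axes.

\begin{thm}\label{T3}
Let the walk belong to $\mathscr W$. If $p$ is irrational, then \eqref{main} contains no logarithm. If $p$ is rational, with numerator $q$ in lowest terms, then \eqref{main} is free of logarithms for all $x$ if and only if $T^q$ is the identity. Logarithms do occur for the uniform law on $\{\pm(1,0),\pm(0,1),\pm(2,1),\pm(-1,2)\}$.
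\end{thm}

For small jumps, Theorems~\ref{T1} and~\ref{T3} take a simple form.

\begin{cor}\label{C4}
If the walk belongs to $\mathscr W$ and $X\in\{-1,0,1\}^2$, there are neither logarithms nor boundary layers. For every $N$, uniformly as $y\to\infty$ in $\N^2$,
\[
G(x,y)=C_0\frac{\sin(p\omega)}{r^p}\Bigg[\sum_{(n-1)p+k\le N}V_n(x)\frac{f_{n,k}(\omega)}{r^{(n-1)p+k}}+o(r^{-N})\Bigg],
\]
where the $f_{n,k}$ are real analytic on $[0,\theta]$ and $f_{1,0}=1$. In particular, if $V_1(x')\neq0$,
\[
\frac{G(x,y)}{G(x',y)}=\frac{V_1(x)}{V_1(x')}
+\frac{V_2(x)V_1(x')-V_1(x)V_2(x')}{V_1(x')^2}\,\frac{\cos(p\omega)}{r^p}+O(r^{-p-1}).
\]
\end{cor}

In $\mathscr P_{\alpha,\beta}$ one has $\theta=\pi/3$ and $\lambda=\alpha$, and \eqref{old} is the first term of this expansion. The absence of logarithms for all small jumps contrasts with the expansions in time, where \cite{ENR} exhibits some.

\medskip

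Our approach follows the analytic method of \cite{FIM,R}, but uses the kernel curve only near its double point. There, a Wiener--Hopf factorization reduces the infinitely many boundary unknowns to two. Their monodromy around the double point satisfies a \emph{homogeneous} equation, and it takes over the role of the orbit sum of \cite{R}. This is done in Section~\ref{S2}. Sections~\ref{S3} and~\ref{S4} then invert the generating functions.

Several ideas come from elsewhere. The induction producing powers and logarithms is modeled on the theory of corners \cite{Le,Ko}. Discrete harmonic functions are built from polynomials in a conformal map in \cite{HRT}, for symmetric walks with small positive jumps, and by conformal welding in \cite{Ho}. Lemma~\ref{weld} adapts the quasiconformal construction of Fatou coordinates, see \cite{Sh}.

\begin{rem}\label{moments}
No finite number $M\ge2$ of moments is enough for Theorem~\ref{T1}. Put $L_n=2^{2^n}$, give mass $L_n^{-M-1}$ to $v_n=(L_n,L_n)$ for large $n$, and spread the remaining mass over the four nearest neighbors so that $\E X=0$. Let $\nabla$ be the backward difference of order $M+2$ in $y_1$, and take $x=(1,1)$, $y=x+v_n$. Then
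\[
\nabla G(x,y)=\sum_v\PP[X=v]\,\nabla G(x,y-v).
\]
The atom $v_n$ contributes at least $L_n^{-M-1}$, and the larger atoms contribute nothing. An expansion \eqref{main} would make the left side and the sum over the other atoms $O(L_n^{-M-2})$, a contradiction.
\end{rem}

\section{Expansion of the generating functions at the double point}\label{S2}

The goal of this section is Proposition~\ref{PD}, which describes the monodromy of the generating functions of the absorption probabilities. The walk belongs to $\mathscr W$. We write $\T=\imath\mathbb R/2\pi\imath\Z$ and $\rho=|s|+|t|$, and $F^{[N]}$ denotes the Taylor polynomial of degree $N$ of $F$ at the origin. The word \emph{regular} means $C^\infty$. For a walk of $\mathscr W_{\exp}$, it means holomorphic in a complex neighborhood that does not depend on $x$.

\paragraph{The functional equation.}
The Green function at $j$ of a centered aperiodic walk on $\Z$ with finite variance, killed outside $\N$, is at most $Cj$ for any starting point \cite[Sections 18--19]{Sp}. Hence
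\begin{equation}\label{rows}
\sum_{i}G(x,(i,j))\le Cj,\qquad \sum_jG(x,(i,j))\le Ci.
\end{equation}
Summing over the last position before $\tau$, we get, uniformly in $x$,
\begin{equation}\label{over}
\PP_x[\text{a coordinate of $S_\tau$ is}\le-m]\le C\,\E[|X|^2;|X|>m],\qquad m\ge0.
\end{equation}
With $h(z)=\PP_x[S_\tau=z]$, the Markov property gives
\begin{equation}\label{real}
G(x,z)+h(z)=\mathbf 1_{\{z=x\}}+\sum_yG(x,y)\,\PP[X=z-y],\qquad z\in\Z^2.
\end{equation}
Let $A(s,t)$, $B(s,t)$ and $h_0(s,t)$ be the sums of $h(z)e^{sz_1+tz_2}$ over $\{z_1\ge1,z_2\le0\}$, $\{z_1\le0,z_2\ge1\}$ and $\{z_1,z_2\le0\}$ respectively. Put
\[
H=e^{sx_1+tx_2}-h_0,\qquad K=1-\E e^{sX_1+tX_2},\qquad \widehat G=\sum_yG(x,y)e^{sy_1+ty_2}.
\]
Then \eqref{real} reads
\begin{equation}\label{FE}
K\widehat G=H-A-B.
\end{equation}
By \eqref{rows}, for each $s\in\T$ this is an identity between distributions in $t\in\T$. Our two unknowns will be
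\[
a(s)=A(s,0),\qquad b(t)=B(0,t).
\]
They are holomorphic in the left half-plane, and continuous and bounded by $1$ on its closure.

\paragraph{The two branches of the kernel.}
Since the jumps generate $\Z^2$, we have $\Re K\ge c\rho^2$ on $\T^2$. The quadratic part of $K$ is $-\frac12\sigma_2^2(t-\lambda e^{\imath\theta}s)(t-\lambda e^{-\imath\theta}s)$. By the formal Weierstrass preparation theorem, the Taylor series of $K$ is therefore a unit times $(t-t_+(s))(t-t_-(s))$, where
\[
t_\pm(s)=\lambda e^{\pm\imath\theta}s+O(s^2)
\]
are power series with conjugate coefficients. In $\mathscr W_{\exp}$ they converge. In general, Borel's lemma realizes them as smooth functions on a small segment $I=\imath[-\epsilon_0,\epsilon_0]$, with $t_-(\bar s)=\overline{t_+(s)}$. We treat the inverse series $s_\pm(t)$ in the same way. Set
\[
P(s,t)=e^{-t}\big(e^t-e^{t_+(s)}\big)\big(e^t-e^{t_-(s)}\big).
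\]
We have $|P|\ge c\rho^2$ on $I\times\T$, which yields the following \emph{division rule}: if $F$ is regular on $I\times\T$ and its Taylor series at the origin is divisible by that of $P$, then $F/P$ is regular. Indeed, if $F_0$ is a smooth function realizing the quotient series, then $F-PF_0$ is flat at the origin, and so is its quotient by $P$. In the holomorphic case, the rule is the Weierstrass division theorem.

Thus $U=K/P$ is regular. Its real part is negative for $s=0$, hence on $I\times\T$ if $\epsilon_0$ is small. Let $\Pi_{<0}$, $\Pi_{\le0}$ and $\Pi_{\ge0}$ be the projections on the corresponding frequencies $e^{jt}$, and define
\[
U_-=\exp\big(\Pi_{<0}\log(-U)\big),\qquad U_+=U/U_-,\qquad c_1(s,t)=U_-(s,t)/U_-(s,0).
\]
The functions $U_-^{\pm1}$ have only frequencies $\le0$, and $U_+^{\pm1}$ only frequencies $\ge0$. The Taylor series of $c_1$ is real, has constant term $1$, and does not depend on the choice made in Borel's lemma.

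\begin{lem}\label{WH}
The function $A$ is regular on $(\T\setminus\{0\})\times\T$. On $I\times\T$,
\begin{equation}\label{red}
A(s,t)=c_1(s,t)a(s)+g_1(s,t),
\end{equation}
where $g_1$ is regular, with derivatives of order $k$ bounded by $C_k|x|^k$. For fixed $x$, we have $a^{(k)}(s)=O(|s|^{-k-1})$ on $I\setminus\{0\}$.

In $\mathscr W_{\exp}$, the bound $C\exp(\sigma_1|Z(x)|(\Re s)^+)$ holds for $|g_1|$ near $I\times\T$, and for $|A|$ near any given compact subset of $(\T\setminus\{0\})\times\T$.
\end{lem}

\begin{proof}
For $s\in I$, put $F=(H-B)/U_-$ and write \eqref{FE} as $PU_+\widehat G=F-A/U_-$. The left side has frequencies $\ge0$, and $A/U_-$ has frequencies $\le0$. Hence, for some function $a_0(s)$,
\begin{equation}\label{split}
A/U_-=a_0(s)+\Pi_{<0}F,\qquad PU_+\widehat G=\Pi_{\ge0}F-a_0(s).
\end{equation}
By \eqref{over}, the Fourier coefficients of $B$ in $t$ are regular in $s$, uniformly in their index and in $x$. They vanish for indices $\le0$, and those of $1/U_-$ decrease rapidly (exponentially in $\mathscr W_{\exp}$). So $g=U_-\Pi_{<0}F$ is regular, with derivatives of order $k$ bounded by $C_k|x|^k$. This gives \eqref{red} with $g_1=g-c_1g(s,0)$.

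For $s\in I\setminus\{0\}$, one of the roots $t_\pm(s)$, say $t_*$, has real part at most $-c|s|$. The second identity in \eqref{split} is an identity between power series in $e^t$. Evaluating it at $t_*$ gives $a_0(s)=\sum_{j\ge0}F_j(s)e^{jt_*(s)}$, where the Fourier coefficients $F_j$ are smooth uniformly in $j$. The bound on $a^{(k)}$ follows.

Near a point $s\ne0$ of $\T$, we factorize $K=K_+K_-$ in the same way. Now $K_+\widehat G$ has frequencies $\ge1$, so $A=K_-\Pi_{\le0}[(H-B)/K_-]$, which is regular.

In $\mathscr W_{\exp}$, the terms $B$ and $h_0$ contribute $O(1)$ to these projections, and $e^{sx_1+tx_2}$ contributes $O(e^{x_1\Re s-cx_2})$. Since $x_1\le\sigma_1|Z(x)|+\lambda x_2$, the last assertion holds as soon as $\lambda\Re s\le c$.
\end{proof}

Exchanging the coordinates gives $B=c_2(s,t)b(t)+g_2(s,t)$. We put $f=H-g_1-g_2$. Without exponential moments, \eqref{FE} cannot be restricted to the curve $K=0$, but the following substitute holds.

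\begin{lem}\label{local}
Let $N\ge1$. If $t=t_\pm^{[N]}(s)$, $\Re s\le0$, $\Re t\le0$ and $|x|\rho$ is small enough, then
\begin{equation}\label{loc}
c_1^{[N]}(s,t)\,a(s)+c_2^{[N]}(s,t)\,b(t)=f^{[N]}(s,t)+O\big((|x|\rho)^N\big),
\end{equation}
uniformly in $x$.
\end{lem}

\begin{proof}
Since $0<\theta<\pi$, one of the two real parts is at most $-c\rho$, say that of $t$. Multiply \eqref{real} by the bounded function $\varphi(z)=e^{sz_1+tz_2}\mathbf 1_{\{z_1,z_2\ge-1/\rho\}}$ and sum over $z$. On $\{|X|\le1/\rho\}$ we have $\varphi(y+X)=\varphi(y)e^{sX_1+tX_2}$ for $y\in\N^2$. Moreover,
\[
1-\E\big[e^{sX_1+tX_2};|X|\le1/\rho\big]=K^{[N+1]}(s,t)+O(\rho^{N+2})=O(\rho^{N+2}).
\]
By \eqref{rows}, $\sum_yG(x,y)|\varphi(y+v)|\le C(|v|+1/\rho)^2$ for all $v$. We apply this with $v=0$, and with $v=X$ on $\{|X|>1/\rho\}$, and obtain $\sum_zh(z)\varphi(z)=\varphi(x)+O(\rho^N)$.

Let $A_k(s)=\partial_t^kA(s,0)/k!$ and $B_k(t)=\partial_s^kB(0,t)/k!$. By \eqref{over}, these functions are holomorphic in the left half-plane and bounded uniformly in $x$, and the last estimate becomes
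\begin{equation}\label{trunc}
\sum_{k\le N}t^kA_k(s)+\sum_{k\le N}s^kB_k(t)+h_0^{[N]}(s,t)=e^{sx_1+tx_2}+O(\rho^N).
\end{equation}
This holds for small $\rho$, uniformly in $x$.

Let $c_{1,k}(s)$ and $g_{1,k}(s)$ be the Taylor coefficients of $c_1$ and $g_1$ in $t$. The function $A_k-c_{1,k}^{[N]}a-g_{1,k}^{[N]}$ is holomorphic and $O(|x|^k)$ in the left half-disc of radius $\epsilon_0/|x|$. By Lemma~\ref{WH}, it is $O(|x|^{k+N}|s|^N)$ on the diameter. The Phragm\'en--Lindel\"of principle, applied to its quotient by $s^N$, extends this bound to the half-disc. The same holds for $B_k$. Substituting in \eqref{trunc} gives \eqref{loc}.
\end{proof}

\paragraph{Expansion of $a$ and $b$.}
Let $\mathcal E=\{np+k:n,k\ge0\text{ integers}\}$, and let $\mathcal S$ be the algebra of formal series $\sum_{\mu\in\mathcal E}s^\mu Q_\mu(\log s)$, where the $Q_\mu$ are polynomials. On the left half-plane we take $\arg s\in[\pi/2,3\pi/2]$. Substitutions in $\mathcal S$ are made with $\log t_\pm(s)=\log s+\log\lambda\pm\imath\theta+O(s)$.

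We shall use the following fact twice. Let $\nu>0$ be a non-integer, and let $g(\zeta)=O(|\zeta|^{\nu-1})$ on a disc centered at $0$. Then the area integral over this disc
\begin{equation}\label{dbar}
u(\zeta)=\frac1\pi\int\Big(\frac\zeta\xi\Big)^{\lceil\nu\rceil}\frac{g(\xi)}{\zeta-\xi}\,\dd^2\xi
\qquad\text{satisfies}\qquad \bar\partial u=g,\quad u=O(|\zeta|^\nu).
\end{equation}
The bound follows by scaling, since $|\xi|^{\nu-1-\lceil\nu\rceil}/|1-\xi|$ is integrable over $\mathbb C$.

\begin{prop}\label{Pab}
At $0$, in the closed left half-plane, $a$ and $b$ have asymptotic expansions $\hat a,\hat b\in\mathcal S$, whose terms of exponent $0$ are constants. These expansions may be differentiated any number of times along $I$. In $\mathcal S$ we have
\begin{equation}\label{formal}
c_1(s,t_\pm(s))\,\hat a(s)+c_2(s,t_\pm(s))\,\hat b(t_\pm(s))=f(s,t_\pm(s)).
\end{equation}
For the rescaled functions $a(\cdot/|x|)$ and $b(\cdot/|x|)$, the degrees in $\log s$, the coefficients and the remainder constants are, at each order, bounded independently of $x$.
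\end{prop}

\begin{proof}
After the rescaling $(s,t)\mapsto(s,t)/|x|$, all Taylor coefficients and error constants in \eqref{loc} are bounded uniformly in $x$. The argument below uses only these bounds and $|a|,|b|\le1$, so it also proves the last assertion.

Write $\Sigma(\phi)=\{|\arg(-s)|\le\phi\}$, and fix $\phi_0$ with $\theta/2<\phi_0<\min(\theta,\pi/2)$. Suppose that $a$ and $b$ are finite sums from $\mathcal S$ plus remainders $a_1,b_1$ that are $O(|s|^\gamma)$ in $\Sigma(\pi/2)$. This is true for $\gamma=0$. We prove it for any $\gamma'\in(\gamma+\frac12,\gamma+1)\setminus\mathcal E$.

Use \eqref{loc} with a large $N$, together with Cauchy's estimate for $b_1'$. When $s$ and $\lambda e^{\pm\imath\theta}s$ both lie in $\Sigma(\phi_0)$, we find
\begin{equation}\label{model}
a_1(s)+b_1(\lambda e^{\pm\imath\theta}s)=e_\pm(s)+O(|s|^{\gamma'}),
\end{equation}
where $e_\pm$ are finite sums from $\mathcal S$. For $\gamma=0$, both equal $f(0,0)$, which we subtract from $a_1$. For $\gamma>0$, their exponents are at least $\gamma$. On pairs of terms of exponent $\mu$, the two left sides of \eqref{model} act as a $2\times2$ matrix of power series in $\partial=\dd/\dd\log s$, whose determinant is a unit times $\sin\theta(\mu+\partial)$. A non-zero power series in $\partial$ is surjective on polynomials. So, after subtracting finite sums with positive exponents, we may assume that $e_\pm=0$, with $a_1$ and $b_1$ still bounded.

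View $a_1(s)$ as a function of $\zeta=(-\sigma_1s)^p$, and $-b_1(t)$ as a function of $\zeta=-(-\sigma_2t)^p$, for $s,t\in\Sigma(\phi_0)$. The two sectors cover a punctured disc of the $\zeta$-plane, and they overlap where $t=\lambda e^{\pm\imath\theta}s$. There, the two functions differ by $O(|\zeta|^\nu)$, with $\nu=\gamma'/p\notin\Z$. An angular partition of unity glues them into a bounded function whose $\bar\partial$-derivative is $O(|\zeta|^{\nu-1})$. By \eqref{dbar} and the removable singularity theorem, this function is holomorphic near $0$ up to $O(|\zeta|^\nu)$. Hence $a_1$ and $b_1$ are polynomials in $s^p$ and $t^p$, up to errors of order $\gamma'$, in $\Sigma(\phi_0)$.

If expansions to order $\gamma'$ hold in $\Sigma(\phi)$, with $\phi\ge\phi_0$, then solving \eqref{loc} for $a(s)$ or for $b(t)$ extends them to $\Sigma(\min(\phi+\theta/2,\pi/2))$. The old and new expansions agree because their sectors overlap. Finitely many such steps complete the induction.

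Identity \eqref{formal} now follows from \eqref{loc}. Finally, by Lemma~\ref{WH}, a remainder that is $O(|s|^\gamma)$ on $I$ has its derivative of order $2k$ bounded by $O(|s|^{-2k-1})$. By interpolation on dyadic intervals, its derivative of order $k$ is $O(|s|^{(\gamma-1)/2-k})$. Since $\gamma$ is arbitrary, the expansions can be differentiated.
\end{proof}

\paragraph{The monodromy.}
Define
\begin{equation}\label{defD}
D_x(s)=\frac{\hat a(s)-\hat a(e^{2\pi\imath}s)}{2\pi\imath},\qquad
\widetilde D_x(t)=\frac{\hat b(t)-\hat b(e^{2\pi\imath}t)}{2\pi\imath}.
\end{equation}
These series have positive exponents. Their coefficients are real, because $a$ and $b$ are real on the negative axis. In \eqref{formal}, everything except $\hat a$ and $\hat b$ is a power series. Therefore
\begin{equation}\label{hom}
\widetilde D_x(t_\pm(s))=-m_\pm(s)D_x(s),\qquad m_\pm(s)=(c_1/c_2)(s,t_\pm(s)).
\end{equation}
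The term $f$, which is not explicit, has disappeared. Eliminating $\widetilde D_x$ gives $TD_x=D_x$, where
\begin{equation}\label{defT}
TD=R\cdot(D\circ\delta),\qquad \delta=s_-\circ t_+,\qquad R=(m_-\circ\delta)/m_+ ,
\end{equation}
and $\log\delta(s)=\log s+2\imath\theta+O(s)$.

Let us solve this equation in $\mathcal S$. For $\kappa=1+\sum_{k\ge1}s^kQ_k(\log s)$, the condition $T\kappa=\kappa$ prescribes $e^{2\imath k\theta}Q_k(L+2\imath\theta)-Q_k(L)$ in terms of the previous polynomials. If $k\notin p\Z$, this determines $Q_k$ without raising the degree. If $k\in p\Z$, it determines $Q_k$ once we require $Q_k(0)=0$, and the degree rises by at most one. This defines $\kappa$, with $\deg Q_k\le k$.

The same recursion, with $(\delta(s)/(e^{2\imath\theta}s))^p$ in place of $R$, defines a series
\[
w=(\sigma_1s)^p\Big(1+\sum_{k\ge1}s^k\widetilde Q_k(\log s)\Big)\qquad\text{with}\qquad w\circ\delta=w.
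\]
Conjugating the coefficients changes $\delta$ into $\delta^{-1}$ and $T$ into $T^{-1}$. By uniqueness, $\kappa$ and $w$ are real.

\begin{prop}\label{PD}
There are real harmonic functions $V_n$ satisfying \eqref{Vn} such that
\begin{equation}\label{Dx}
D_x=\sum_{n\ge1}V_n(x)\frac{\kappa w^n}{\theta\,\Gamma(1+np)}.
\end{equation}
\end{prop}

\begin{proof}
The lowest term $s^\mu Q(\log s)$ of a solution of $TD=D$ satisfies $e^{2\imath\mu\theta}Q(L+2\imath\theta)=Q(L)$. So $\mu\in p\Z$ and $Q$ is constant. Subtracting multiples of the $\kappa w^n$ one after the other gives \eqref{Dx}. Each $V_n(x)$ is a fixed finite linear combination of coefficients of $D_x$.

\smallskip
\emph{Harmonicity.} Writing $a_x$ for $a$, we have
\[
a_x(s)=\E_x[a_{S_1}(s);\tau>1]+\E\big[e^{s(x_1+X_1)};\ x_1+X_1\ge1,\ x_2+X_2\le0\big].
\]
The last term has a Taylor expansion at $0$, so it does not contribute to \eqref{defD}. By Proposition~\ref{Pab}, the remainder of order $\gamma\notin\mathcal E$ of $a_{x'}$ is $O((|x'||s|)^\gamma)$ when $|x'||s|$ is small. The same bound holds for all other $s<0$, because $|a_{x'}|\le1$. As all moments are finite, we may take expectations term by term. Hence the coefficients of $D_x$ are harmonic, and so are the $V_n$.

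\smallskip
\emph{Growth.} Let $|x|\to\infty$ with $x/|x|\to\xi$, and write $Z(\xi)=r_0e^{\imath\omega_0}$. Along a subsequence, $a(\cdot/|x|)$ and $b(\cdot/|x|)$ converge to bounded holomorphic functions $a_\infty$ and $b_\infty$. By Proposition~\ref{Pab}, their expansions converge coefficientwise to those of $a_\infty$ and $b_\infty$. By \eqref{trunc},
\[
a_\infty(s)+b_\infty(t)=e^{s\xi_1+t\xi_2}+\text{const}\qquad(t=\lambda e^{\pm\imath\theta}s,\ \Re s<0,\ \Re t<0).
\]
Solutions bounded in $\Sigma(\phi_0)$ are unique up to constants, since the difference of two of them glues into a bounded entire function of $\zeta$. One solution is
\[
\frac1{2\pi\imath}\int_{\Re\gamma=-1/2}\Gamma(-\gamma)(-\sigma_1r_0s)^\gamma\,\frac{\sin\gamma(\theta-\omega_0)}{\sin\gamma\theta}\,\dd\gamma,
\qquad
\frac1{2\pi\imath}\int_{\Re\gamma=-1/2}\Gamma(-\gamma)(-\sigma_2r_0t)^\gamma\,\frac{\sin\gamma\omega_0}{\sin\gamma\theta}\,\dd\gamma .
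\]
This follows from Mellin's formula for the exponential and from the identity
\[
\sin\gamma(\theta-\omega_0)+e^{\pm\imath\gamma\theta}\sin\gamma\omega_0=e^{\pm\imath\gamma\omega_0}\sin\gamma\theta .
\]
The expansion at $0$ is minus the sum of the residues to the right of the line. The operation \eqref{defD} replaces $\Gamma(-\gamma)(-s)^\gamma$ by $s^\gamma/\Gamma(1+\gamma)$, so only the poles $\gamma=np$, $n\ge1$, remain. Thus, coefficientwise,
\[
D_x(s/|x|)\longrightarrow\sum_{n\ge1}\frac{r_0^{np}\sin(np\omega_0)}{\theta\,\Gamma(1+np)}(\sigma_1s)^{np}.
\]
Also $|x|^{np}(\kappa w^n)(s/|x|)\to(\sigma_1s)^{np}$ coefficientwise. By induction on $n$, we conclude that $|x|^{-np}V_n(x)\to r_0^{np}\sin(np\omega_0)$. This proves \eqref{Vn}.
\end{proof}

By \eqref{Vn}, the functions $V_n$ are linearly independent.

\section{Proof of Theorems~\ref{T1} and~\ref{T3}: expansion to all orders}\label{S3}

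\paragraph{Fourier inversion.}
For a function $F=O(\rho)$ on $\T^2$, put
\[
\langle F\rangle(y)=\frac1{(2\pi\imath)^2}\iint_{\T^2}\frac{F(s,t)}{K(s,t)}e^{-sy_1-ty_2}\,\dd s\,\dd t .
\]
The coordinates of $S_{\tau\wedge n}$ are martingales, and their negative parts are bounded in $L^1$ by \eqref{over}. So $\sup_n\E_x|S_{\tau\wedge n}|<\infty$, and $\E_x|S_\tau|<\infty$. A telescoping sum gives
\[
\sum_{k<n}\PP_x[S_k=y,\tau>k]=\big\langle e^{sx_1+tx_2}-\E_xe^{(s,t)\cdot S_{\tau\wedge n}}\big\rangle(y),
\]
where the numerator is $O(\rho)$ uniformly in $n$. By dominated convergence,
\begin{equation}\label{inv}
G(x,y)=\langle\mathsf A\rangle(y)+\langle\mathsf B\rangle(y),\qquad
\mathsf A=H-A-B(0,0),\quad \mathsf B=B(0,0)-B .
\end{equation}
Both $\mathsf A$ and $\mathsf B$ are $O(\rho)$.

\paragraph{Formal Laplace integrals.}
Let $\hat F\in\mathcal S$ have positive exponents. We define
\begin{equation}\label{fint}
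\formint\hat F(s)\,e^{-sy_1-t_+(s)y_2}\,\frac{\dd s}s
\end{equation}
by writing the exponential as $e^{-\sigma_1sZ(y)}\sum_{m\ge0}(-y_2)^m(t_+(s)-\lambda e^{\imath\theta}s)^m/m!$ and integrating term by term along the ray $\arg s=-\theta/2$, with
\[
\int s^{\mu-1}(\log s)^le^{-\sigma_1sZ}\,\dd s=\partial_\mu^l\big[\Gamma(\mu)(\sigma_1Z)^{-\mu}\big].
\]
Each factor $y_2$ comes with at least two factors $s$. So a term $s^\mu(\log s)^l$ of $\hat F$ produces terms $r^{-\mu-k}(\log r)^{l'}$, with $k\ge0$ and $l'\le l$, multiplied by real analytic functions of $\omega$. Only finitely many terms contribute to each order.

\begin{lem}\label{watson}
Let $F$ be smooth on $(0,-\imath\epsilon_0]$ and vanish near $-\imath\epsilon_0$. Suppose that, with $\arg s=-\pi/2$, it has the expansion $\hat F$ at $0$, and that this expansion can be differentiated any number of times. Then \eqref{fint} is the asymptotic expansion of
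\[
\int_0^{-\imath\epsilon_0}F(s)e^{-sy_1-t_+(s)y_2}\frac{\dd s}s,
\]
uniformly as $y\to\infty$ in $[0,\infty)^2$. Under the same conditions on $(0,\imath\epsilon_0]$, with $\arg t=\pi/2$, the expansion of $\int_0^{\imath\epsilon_0}F(t)e^{-s_+(t)y_1-ty_2}\,\dd t/t$ is the formal integral obtained by substituting $t=t_+(s)$.
\end{lem}

\begin{proof}
On the contour, the phase $sy_1+t_+(s)y_2$ has non-negative real part. Its derivative has modulus at least $c|y|$, and all its derivatives are $O(|y|)$. By integration by parts, an amplitude of class $C^N$ that vanishes to order $N$ at $0$ contributes $O(|y|^{-N})$.

We may therefore replace $F$ by a partial sum of $\hat F$ times a cutoff equal to $1$ near $0$. We may also replace $t_+$ by $t_+^{[N]}$. Indeed, interpolate linearly between the two and differentiate in the interpolation parameter. This multiplies the amplitude by $y_2(t_+^{[N]}-t_+)$, so the change is $O(|y|^{1-N})$.

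The integrand is now holomorphic where the cutoff equals $1$. There we deform the contour smoothly, within $\{\Re s\ge0,\ \Re t_+^{[N]}(s)\ge0\}$, so that it starts along the ray $\arg s=-\theta/2$. After a smooth partition of unity, the part away from $0$ is negligible, again by integration by parts. On the ray, the real part of the phase is at least $c|s||y|$, and Taylor's formula gives \eqref{fint} to an order that tends to infinity with $N$.

For the second integral, replace $s_+$ by the holomorphic inverse of $t_+^{[N]}$, deform onto the image of the same ray, and change variables.
\end{proof}

\paragraph{Contribution of the horizontal axis.}
Fix $x$. Let $\chi(s)$ be a real even cutoff, supported in the interior of $I$ and equal to $1$ near $0$. By Lemma~\ref{WH}, $(1-\chi)\mathsf A/K$ is smooth on $\T^2$, so its Fourier coefficients are negligible to all orders. On $I\times\T$ we have $\mathsf A=-c_1a+(H-g_1-B(0,0))$.

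For a smooth function $F$, formal Weierstrass division, Borel's lemma and the division rule give
\begin{equation}\label{pf}
\frac FK=\frac{u_0(s)+u_1(s)e^t}{P(s,t)}+M(s,t),
\end{equation}
with $u_0$, $u_1$ and $M$ smooth. We make these choices compatibly with complex conjugation. On the lower half of $I$ we have $\Re t_+>0>\Re t_-$. For $j\ge1$, the residue theorem in the variable $e^t$ then gives
\[
\frac1{2\pi\imath}\int_\T\frac FKe^{-jt}\,\dd t=-\frac{u_0+u_1e^{t_+}}{e^{t_+}-e^{t_-}}\,e^{-jt_+}+M_j(s).
\]
The fraction has the Laurent series of $(F/\partial_tK)(s,t_+(s))$. The Fourier coefficients $M_j$ decrease rapidly in $j$, as do all their derivatives. We apply this with $j=y_2$ to $F=-c_1$, writing $\ell_j$ for $M_j$ in that case, and to $F=H-g_1-B(0,0)$.

For the second function, the term $M_j$ gives a Fourier coefficient of the smooth function $\chi M$, which is negligible. In the other terms, the two halves of $I$ give conjugate contributions. On the lower half, with $\arg s=-\pi/2$, the expansion of $a$ is $\hat a(e^{2\pi\imath}s)$. By Lemma~\ref{watson}, the residues contribute
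\begin{equation}\label{resA}
2\Re\frac1{2\pi\imath}\formint\big[-c_1\hat a(e^{2\pi\imath}s)+H-g_1-B(0,0)\big]e^{-sy_1-t_+y_2}\frac{\dd s}{\partial_tK},
\end{equation}
where functions of two variables are evaluated at $(s,t_+(s))$. The lemma applies because the bracket has positive exponents, as $\mathsf A(0,0)=0$, and because
\begin{equation}\label{dK}
\partial_tK(s,t_+(s))=-\imath\sigma_1\sigma_2\sin\theta\;s+O(s^2).
\end{equation}
It remains to treat $\frac1{2\pi\imath}\int_I\chi\,a\,\ell_{y_2}e^{-sy_1}\dd s$. Lemma~\ref{watson}, used at the point $(y_1,0)$, gives the expansion $\formint D_x\ell_{y_2}e^{-sy_1}\dd s$. With enough terms, the remainder is $O(y_1^{-N}y_2^{-N})=O(|y|^{-N})$ on all of $\N^2$.

\paragraph{Contribution of the vertical axis, and proof of Theorem~\ref{T1}.}
The same argument applies to $\langle\mathsf B\rangle$, with coefficients $\tilde\ell_i(t)$ in place of $\ell_j(s)$. The root $s_+(t)$ has positive real part on the \emph{upper} half of $I$, and $-\dd t/\partial_sK=\dd s/\partial_tK$ on the branch. So the residues contribute \eqref{resA} with the bracket replaced by $-c_2\hat b(t_+)-g_2+B(0,0)$. By \eqref{formal}, the two brackets add up to $2\pi\imath\,c_1D_x$. Therefore $G(x,y)\sim\mathcal L[D_x](y)$, where
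\begin{equation}\label{L}
\begin{split}
\mathcal L[D](y)={}&2\Re\formint\frac{c_1(s,t_+(s))}{\partial_tK(s,t_+(s))}\,D(s)\,e^{-sy_1-t_+(s)y_2}\,\dd s\\
&+\formint D(s)\,\ell_{y_2}(s)\,e^{-sy_1}\,\dd s
-\formint (m_+D)(s_+(t))\,\tilde\ell_{y_1}(t)\,e^{-ty_2}\,\dd t .
\end{split}
\end{equation}
We have used \eqref{hom} in the last integral. By Proposition~\ref{PD}, this is \eqref{main} with
\begin{equation}\label{defW}
W_n=\frac{\mathcal L[\kappa w^n]}{\theta\,\Gamma(1+np)},
\end{equation}
which has the form \eqref{Wn}. By \eqref{dK}, its leading term is
\[
2\Re\frac{\imath\,\Gamma(np)\,Z(y)^{-np}}{\theta\,\Gamma(1+np)\,\sigma_1\sigma_2\sin\theta}=C_0\frac{\sin(np\omega)}{n\,r^{np}}.
\]
This proves Theorem~\ref{T1}.\qed

\paragraph{Proof of Theorem~\ref{T3}.}
If $D_x$ has no logarithm, neither has $\mathcal L[D_x]$. Conversely, suppose that $s^\mu Q_\mu(\log s)$ is the first term of $D_x$ with $l=\deg Q_\mu\ge1$. Since $Q_\mu$ is real, \eqref{dK} shows that the coefficient of $r^{-\mu}(\log r)^l$ in $\mathcal L[D_x]$ is a non-zero multiple of $\sin\mu\omega$. So \eqref{main} is free of logarithms exactly when $D_x$ is.

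As the $V_n$ are linearly independent, this holds for all $x$ if and only if no $\kappa w^n$, $n\ge1$, has a logarithm. Taking quotients, this means that $\kappa$ and $w$ have none. If $p$ is irrational, the recursion defining them never raises the degree, which proves the first assertion.

Let $p$ be rational, so that $e^{2\imath\theta}$ has order $q$. If $\kappa$ and $w$ have no logarithm, then $z=w^{1/p}$ is a power series with $z\circ\delta=e^{2\imath\theta}z$. Hence the $q$-th iterate $\delta^{\circ q}$ is the identity. Then $T^q$ is the multiplication by a power series, and this series equals $1$ because $T^q\kappa=\kappa$.

Conversely, suppose that $T^q$ is the identity. Then so is $\delta^{\circ q}$. The power series
\[
z=\frac1q\sum_{k=0}^{q-1}e^{-2\imath k\theta}\delta^{\circ k}=s+O(s^2),\qquad
\kappa_0=\frac1q\sum_{k=0}^{q-1}T^k1=1+O(s)
\]
satisfy $z\circ\delta=e^{2\imath\theta}z$ and $T\kappa_0=\kappa_0$. As in Proposition~\ref{PD}, $D_x$ is a series in the $\kappa_0z^{np}$, so it has no logarithm.

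In the example, $\sigma_1^2=\sigma_2^2=3/2$ and $p=q=2$. The odd moments vanish, and $\E(X_1\pm\imath X_2)^4=-3\pm12\imath$. Therefore
\[
t_\pm(s)=\pm\imath s\Big(1+\frac{-1\pm4\imath}{12}s^2+\cdots\Big),\qquad
\delta(s)=-s-\frac{2\imath}3s^3+\cdots,\qquad
\delta^{\circ2}(s)=s+\frac{4\imath}3s^3+\cdots,
\]
and $T^2$ is not the identity.\qed

\paragraph{Proof of Corollary~\ref{C4}.}
For small jumps, $U$ does not depend on $t$. So $c_1=1$, and we can take $M=0$ in \eqref{pf} for $F=-1$. Thus $\ell_j=0$. Likewise $c_2=1$ and $\tilde\ell_i=0$, and so $R=1$.

The derivative $\partial_tK$ takes the opposite values $\pm U(e^{t_+}-e^{t_-})$ at the two roots $t_\pm(s)$. The same is true of $\partial_sK$ at $s_\pm(t)$. Since $\dd s/\partial_tK=-\dd t/\partial_sK$ on each branch, the form $\dd s/\partial_tK(s,t_+(s))$ is invariant under $\delta$. It has a simple pole, so it is a constant multiple of $\dd z/z$ for a coordinate $z=s+O(s^2)$. Then $z\circ\delta=e^{2\imath\theta}z$, and Theorem~\ref{T3} excludes logarithms.

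The Taylor coefficients of $\partial_tK(s,t_+(s))$ are purely imaginary. Hence the first term of \eqref{L} vanishes at $y_2=0$ when $D$ is real, that is, $F_{n,k,0}(0)=0$. Exchanging the coordinates, and using the linear independence of the $V_n$, we also get $F_{n,k,0}(\theta)=0$. So $f_{n,k}=F_{n,k,0}/(C_0\sin p\omega)$ is real analytic on $[0,\theta]$. Since $\sin p\omega\ge c/r$ on $\N^2$, the first formula follows from Theorem~\ref{T1}. The second follows from the first, because $f_{2,0}=\cos p\omega$ and $p>1$.\qed

\section{Proof of Theorem~\ref{T2}: the convergent expansion}\label{S4}

The walk now belongs to $\mathscr W_{\exp}$, and all constants are independent of $x$ and $y$. The functions $t_\pm$, $c_k$, $g_k$, $f$, $\delta$ and $R$ are holomorphic near the origin. For a fixed small $\nu_0>0$ and for $s$ near $0$, \eqref{pf} gives
\[
\ell_j(s)=-\frac1{2\pi\imath}\int_{\nu_0+\T}\frac{c_1(s,t)}{K(s,t)}e^{-jt}\,\dd t=O(e^{-\nu_0j}).
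\]

\paragraph{Continuation of $a$ and $b$.}
Identities \eqref{FE} and \eqref{red} extend to small $s,t$ with negative real parts. There,
\begin{equation}\label{exact}
c_1(s,t)a(s)+c_2(s,t)b(t)=f(s,t)\qquad\text{for }t=t_\pm(s).
\end{equation}
Solving \eqref{exact} for $a$ or for $b$ enlarges their sectors of definition by $\theta/2$ on each side, at the cost of reducing the radius. By iteration, $a$ and $b$ continue holomorphically, near $0$, to any sector of finite opening on the Riemann surface of the logarithm. Identity \eqref{exact} and the expansions $\hat a,\hat b$ remain valid there.

We have $|sx_1+t_\pm(s)x_2|\le\sigma_1|Z(x)||s|(1+C|s|)$ and $\sigma_2|t_\pm(s)|=\sigma_1|s|(1+O(|s|))$. With Lemma~\ref{WH}, this gives
\begin{equation}\label{type}
|a(s)|+|b(t_\pm(s))|\le C\exp\big(\sigma_1|Z(x)||s|(1+C|s|)\big).
\end{equation}
From now on, $D_x$ and $\widetilde D_x$ denote the functions defined by \eqref{defD} with $a,b$ in place of $\hat a,\hat b$. They satisfy \eqref{hom} and $TD_x=D_x$, and they obey the bound \eqref{type}.

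Fix $\eta\in(0,1)$ and put $\varrho=(1+\eta)|Z(x)|$. We need a sharper bound on the first sheet: for $|s|$ small enough in terms of $\eta$,
\begin{equation}\label{sharp}
|a(s)|\le C\exp\big(\sigma_1\varrho\,(\Re s)^+\big),\qquad 0\le\arg s\le2\pi .
\end{equation}
This is clear for $\Re s\le0$. On each of the two remaining quarter-discs, of a small radius $\epsilon_1$, consider the subharmonic function
\[
\log|a(s)|-\log C-(1+\eta/2)\sigma_1|Z(x)|\Re s .
\]
By $|a|\le1$ on $I$ and by \eqref{type}, it is non-positive on the two radii and at most $C|x|$ on the arc. For $|s|\le\epsilon_1/2$, the harmonic measure of the arc is $O(\epsilon_1^{-2}|s|\Re s)$, as one sees in the variable $s^2$. The maximum principle gives \eqref{sharp}.

\paragraph{Holomorphic versions of $w$ and $\kappa$.}
Let $\Delta$ be the sector $|\arg s|<5\theta/4$, near $0$. Equations involving $\delta$ are understood for $\arg s$ close to $-\theta$.

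\begin{lem}\label{weld}
There are holomorphic functions $w_*\sim(\sigma_1s)^p$ and $\kappa_*\sim1$ on $\Delta$, real on the positive axis, with $w_*\circ\delta=w_*$ and $T\kappa_*=\kappa_*$. Every bounded holomorphic solution of $TD=D$ on $\Delta$ has the form $\kappa_*\Phi(w_*)$, with $\Phi$ holomorphic in a disc around $0$ that depends only on the radius of $\Delta$.
\end{lem}

\begin{proof}
Let $\chi$ be a smooth function of $\arg s$, equal to $0$ below $-\theta/2$ and to $1$ above $\theta/2$. For small $s$ with $|\arg s|<3\theta/2$, put
\[
\psi(s)=s\exp\Big(\chi\,\log\frac{\delta(e^{-2\imath\theta}s)}s\Big).
\]
In the coordinate $\log s$, the map $\psi$ differs from the identity by $O(|s|)$, together with its derivatives. It is therefore a diffeomorphism onto a set containing $\Delta$. Moreover $\psi(e^{2\imath\theta}s)=\delta(\psi(s))$ for $\arg s<-\theta/2$.

In the coordinate $\zeta=(\sigma_1s)^p$, the Beltrami coefficient of $\psi$ is single-valued, since it vanishes for $|\arg s|>\theta/2$. It is $O(|\zeta|^{1/p})$ and its gradient is $O(|\zeta|^{1/p-1})$. So it is H\"older continuous and vanishes at $0$. By the Korn--Lichtenstein theorem \cite{Ch}, a Beltrami equation with a H\"older coefficient of modulus less than $1$ has a local solution that is a $C^1$ diffeomorphism. We normalize this solution $\Psi$ by $\Psi(\zeta)\sim\zeta$, and define $w_*(\psi(s))=\Psi((\sigma_1s)^p)$.

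The function $w_*$ is holomorphic, invariant under $\delta$, and equivalent to $(\sigma_1s)^p$. If $F$ is holomorphic, bounded and invariant under $\delta$, then $F\circ\psi$ is a single-valued function of $\zeta$. So $F$ is a holomorphic function of $w_*$, with a removable singularity at $0$.

Next, $k_0=(1-\chi)\log R$ satisfies $k_0-k_0\circ\delta=\log R$. Its $\bar\partial$-derivative is supported in $|\arg s|\le\theta/2$, and in the coordinate $w_*$ it is $O(|w_*|^{1/p-1})$. By \eqref{dbar}, it is also the $\bar\partial$-derivative of a single-valued function $k_1(w_*)=O(|w_*|^{1/p})$. Then $\kappa_*=e^{k_0-k_1(w_*)}$ is holomorphic and $T\kappa_*=\kappa_*$. If $TD=D$, the quotient $D/\kappa_*$ is invariant under $\delta$, which gives the last assertion.

Finally, $\overline{w_*(\bar s)}$ and $\overline{\kappa_*(\bar s)}$ satisfy the same equations, with the same leading terms. Averaging makes $w_*$ and $\kappa_*$ real. It changes $w_*$ only by a holomorphic change of coordinate tangent to the identity.
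\end{proof}

Let $\mathcal L_\epsilon$ be given by \eqref{L}, with the three formal integrals replaced by integrals over $[0,\epsilon e^{-\imath\omega}]$, $[0,\epsilon]$ and $[0,\epsilon]$. Using Lemma~\ref{weld}, define the real functions $V_n^*$ and $W_n^*$ by
\begin{equation}\label{defWstar}
D_x=\kappa_*\Phi_x(w_*)=\sum_{n\ge1}V_n^*(x)\frac{\kappa_*w_*^n}{\theta\,\Gamma(1+np)},\qquad
W_n^*=\frac{\mathcal L_\epsilon[\kappa_*w_*^n]}{\theta\,\Gamma(1+np)} .
\end{equation}
Let $m$ be a finitely supported signed measure that annihilates $V_1,\dots,V_{n-1}$. By \eqref{Dx},
\[
\sum_xm(x)D_x(s)=\frac{m(V_n)}{\theta\,\Gamma(1+np)}(\sigma_1s)^{np}+o(s^{np}),
\]
and comparison with \eqref{defWstar} gives $m(V_n^*)=m(V_n)$. Hence $V_n^*-V_n\in\operatorname{span}(V_1,\dots,V_{n-1})$.

\medskip

Now let $|Z(x)|\le(1-\eta)r$. Then $r-\varrho\ge\eta^2r$. Since $\sigma_1r\le y_1+\lambda y_2$, we have
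\begin{equation}\label{gain}
(y_1-\sigma_1\varrho)u+vy_2\ge\eta^2\sigma_1ru\qquad\text{whenever }0\le\lambda u\le v .
\end{equation}
We are going to show that, for $\epsilon$ small in terms of $\eta$,
\begin{equation}\label{goal}
G(x,y)=\mathcal L_\epsilon[D_x](y)+O(e^{-c|y|}).
\end{equation}
We may assume that $|y|$ is large, and we call \emph{negligible} any term that is $O(e^{-c|y|})$. In \eqref{inv}, split $\mathsf A=\mathsf A'+\mathsf E$, where $\mathsf E=e^{sx_1+tx_2}-1$. For a function $F$ on the branch $t=t_+(s)$, write
\[
\mathcal R[F]=2\Re\frac1{2\pi\imath}\int_0^{\epsilon e^{-\imath\omega}}F\,e^{-sy_1-t_+(s)y_2}\frac{\dd s}{\partial_tK}.
\]

\paragraph{Contribution of the axes.}
We have $\langle\mathsf A'\rangle=\frac1{2\pi\imath}\int_\T J(s)e^{-sy_1}\dd s$, with $J(s)=\frac1{2\pi\imath}\int_\T(\mathsf A'/K)e^{-ty_2}\dd t$. Take $\nu>0$ small in terms of $\epsilon$. We move the $s$-contour to the two segments joining $0$ to $\nu\pm\imath\epsilon$, completed by the part $|\Im s|\ge\epsilon$ of $\nu+\T$.

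On this last part, the $t$-contour can be shifted to the right by some $v>0$ that depends only on $\epsilon$. By Lemma~\ref{WH}, $|J(s)|\le Ce^{\sigma_1\varrho\nu-vy_2}$. So this part is negligible, by \eqref{gain}.

For $s$ near $0$, we shift the $t$-contour to $\nu_0+\T$. In the lower half-plane this gives
\begin{equation}\label{J}
J(s)=-\frac{\mathsf A'}{\partial_tK}(s,t_+(s))\,e^{-t_+(s)y_2}+a(s)\ell_{y_2}(s)+J_0(s),
\end{equation}
and in the upper half-plane the same with $t_-$. The function $J_0$ is holomorphic in a full disc around $0$, and it is $O(e^{\sigma_1\varrho(\Re s)^+-\nu_0y_2})$. Formula \eqref{J} provides the continuation of $J$ needed to move the contour. Its first term is integrable at $0$, by the expansion of $a$.

For $J_0$, the two segments can be replaced by $[\nu-\imath\epsilon,\nu+\imath\epsilon]$, which is negligible by \eqref{gain}. For $a\ell_{y_2}$, we fold them onto the two sides of $[0,\epsilon]$. The connecting chords lie in $\{\Re s\ge\nu\}$, so they are negligible by \eqref{sharp} and \eqref{gain}. What remains is the second integral of $\mathcal L_\epsilon[D_x]$.

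For the first term of \eqref{J}, we move the end point from $\nu-\imath\epsilon$ to $\epsilon e^{-\imath\omega}$ along a chord. By \eqref{sharp} and Lemma~\ref{WH}, the integrand is $O(e^{-\Xi(s)})$ on this chord, where
\[
\Xi(s)=\sigma_1\Re\big(sZ(y)\big)-\sigma_1\varrho\,(\Re s)^+-C_1\epsilon^2y_2
\]
and $C_1$ depends only on the walk. At $\nu-\imath\epsilon$, we have $\Xi\ge c|y|$, by \eqref{gain} with $u=\nu$ and $v=\lambda(\epsilon\sin\theta+\nu\cos\theta)-C_1\epsilon^2$. At $\epsilon e^{-\imath\omega}$, we have $\Xi\ge\sigma_1\epsilon(r-\varrho)-C_1\epsilon^2y_2\ge c|y|$. Since $\Xi$ is concave, the whole chord is negligible. Together with its conjugate, this term therefore gives $\mathcal R[\mathsf A']$, in which $a$ is evaluated at $e^{2\pi\imath}s$.

In the same way, $\langle\mathsf B\rangle$ gives the third integral of $\mathcal L_\epsilon[D_x]$, and a residue integral ending at $t=\epsilon e^{\imath(\theta-\omega)}$. We move this end point to $t_+(\epsilon e^{-\imath\omega})$, through the region where $|s|$ is of order $\epsilon$ and $\arg s=-\omega+O(\epsilon)$. The change is negligible by \eqref{type} and Lemma~\ref{WH}, and we obtain $\mathcal R[\mathsf B]$.

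\paragraph{Contribution of the starting point.}
Join $0$ to $x$ by a lattice path that stays within bounded distance of the segment $[0,x]$. This writes $\mathsf E$ as a sum of $O(|x|)$ terms $e^{sz_1+tz_2}F$, where $F=e^s-1$ or $F=e^t-1$. Each of them contributes $\langle F\rangle(y')$, with $y'=y-z$. Here $|y'|\le C|y|$ and $\Re(e^{-\imath\omega}Z(y'))\ge\eta r/2$.

Suppose that $|y_2'|\ge|y_1'|$; otherwise we exchange the roles of $s$ and $t$. Shift the $t$-contour to the right if $y_2'>0$, and to the left if $y_2'<0$. Up to a negligible term, only the residues for $|s|\le\epsilon$ remain. In both cases they give
\[
2\Re\frac1{2\pi\imath}\int_0^{s_0}F\,e^{-sy_1'-t_+(s)y_2'}\frac{\dd s}{\partial_tK},\qquad s_0=-\imath\epsilon\operatorname{sign}(y_2').
\]
The inequality $\Re(sZ(y'))\ge c\epsilon|y|$, with $c$ independent of $\epsilon$, holds at $s_0$ and at $\epsilon e^{-\imath\omega}$. It therefore holds on the chord between them, where it dominates the error $O(\epsilon^2|y|)$ in the phase. So we may move the end point to $\epsilon e^{-\imath\omega}$. Summing along the path, we find that $\langle\mathsf E\rangle=\mathcal R[\mathsf E]$ up to a negligible term.

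\paragraph{Conclusion.}
By \eqref{exact}, and with the determinations above, $\mathsf A'+\mathsf E+\mathsf B=2\pi\imath\,c_1D_x$ on the branch. So the three terms $\mathcal R$ add up to the first integral of $\mathcal L_\epsilon[D_x]$. This proves \eqref{goal}.

By \eqref{type}, $|\Phi_x(\zeta)|\le C\exp\big((1+\eta/4)|Z(x)||\zeta|^{1/p}\big)$ for $|\zeta|$ small in terms of $\eta$. Since $\Phi_x(0)=0$, Schwarz's lemma lets us multiply this bound by $\min(1,|x|^p|\zeta|)$. Apply Cauchy's inequality on the circle of radius $e^{c}|w_*(s)|$, with $c$ small in terms of $\eta$. It bounds the $n$-th term of the series for $D_x(s)$ in \eqref{defWstar} by
\[
Ce^{-cn}\,(|x||s|)^p\exp\big((1+\eta/2)\sigma_1|Z(x)||s|\big).
\]
On each of the three segments of $\mathcal L_\epsilon$, the product of this exponential with the factors that depend on $y$ is $O(e^{-c|s||y|})$. For the first segment this follows from $r-\varrho\ge\eta^2r$, and for the other two from \eqref{gain} and its symmetric form. Hence
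\[
|V_n^*(x)W_n^*(y)|\le Ce^{-cn}\int_0^\infty(|x|u)^pe^{-cu|y|}\frac{\dd u}u\le Ce^{-cn}.
\]
The same bound allows us to integrate the series term by term in \eqref{goal}. This proves Theorem~\ref{T2}.\qed

\paragraph{Scope of the method.}
The series $W_n$ depend only on the Taylor series of $K$ at the double point and on the Wiener--Hopf factors of the two half-planes. All the global information about the quadrant is carried by the $V_n$. This is why neither a finite group nor a uniformization of the whole curve is needed. The method is nevertheless confined to dimension two, and Theorem~\ref{T2} does not cover pairs of points with $|Z(x)|/|Z(y)|\to1$. For the first term alone, \cite{DRTW} requires only finitely many moments; by Remark~\ref{moments}, this is impossible for the full expansion.

\end{document}
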